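\documentclass{elsarticle}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\Delta}
\newcommand{\Od}{\mathcal O_\delta}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}
\title{Sharp Liouville theorems for the $m$-polyharmonic Lane-Emden equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For every order $r\geq 2$ and all $\theta>m-1>0$, we show that the $m$-polyharmonic equation $\Delta_m^r u=u^\theta$ has a positive solution in $\mathbb R^N$ if and only if $\theta$ is critical or supercritical for the Sobolev embedding of $W^{r,m}$. Nothing is assumed on the stability, the growth or the derivatives of $u$. In the subcritical range we also obtain universal estimates in arbitrary domains.
\end{abstract}
\end{frontmatter}

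\section{Introduction}

We study the $m$-polyharmonic Lane-Emden equation
\begin{align}\label{eq}
\D_m^r u=|u|^{\theta-1}u\quad\mbox{in }\;\Omega\subset\R^N,\quad\mbox{where }\;\theta>m-1>0.
\end{align}
Here $r$ is a positive integer. We put $D_ru=(-\D)^ku$ if $r=2k$, and $D_ru=\nabla(-\D)^ku$ if $r=2k+1$. A weak solution of \eqref{eq} is a function $u\in W^{r,m}_{loc}(\Omega)\cap L^{\theta+1}_{loc}(\Omega)$ such that
\begin{align}\label{weak}
\int_\Omega|D_ru|^{m-2}D_ru\cdot D_r\varphi\,dx=\int_\Omega|u|^{\theta-1}u\varphi\,dx,\quad\forall\;\varphi\in C_c^r(\Omega).
\end{align}
This is the Euler-Lagrange equation of the embedding of $W_0^{r,m}$ into $L^{\theta+1}$. The embedding is subcritical when $\frac1{\theta+1}>\frac1m-\frac rN$, that is, when
\begin{align}\label{sub}
N<\alpha(\theta+1),\quad\mbox{with }\;\alpha:=\frac{rm}{\theta-(m-1)}.
\end{align}
One expects that {\sl under \eqref{sub}, the equation \eqref{eq} has no positive solution in $\R^N$.}

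\medskip
For $r=2$, this statement contains the Lane-Emden conjecture. Indeed, if $(u,w)$ is a positive solution of $-\D u=w^p$, $-\D w=u^\theta$ with $p\theta>1$, then $u$ solves \eqref{eq} with $m=1+\frac1p$, and \eqref{sub} says that $(p,\theta)$ lies below the Sobolev hyperbola. The expected result is known in the following cases.
\begin{itemize}
\item If $r=1$, see Gidas-Spruck \cite{GS} for $m=2$ and Serrin-Zou \cite{SZ} for all $m>1$.
\item If $m=2$, see Lin \cite{Lin} for $r=2$ and Wei-Xu \cite{WX} for all $r$.
\item If $r=2$ and $-\D u>0$. Souplet \cite{Sou} reached $N=4$, and the conjecture was recently proved in all dimensions in the OpenAI preprint \cite{OAI}. See \cite{Rel} for another proof and Mei-Wei \cite{MW} for the fractional system.
\item If $r$ is even, $D_ru>0$, $m\leq2$ and $\theta\geq1$, see Le \cite{Le}, who also handles the associated integral system for all exponents.
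\end{itemize}
For odd orders $r\geq3$ and $m\ne2$, the results that we know in the whole range \eqref{sub} need a stability assumption. Mtiri-Ye \cite{MY} proved that for $r=2$ and $m>2$, a solution which is stable outside a compact set must vanish. This was extended to $r=3$ in \cite{Mt}, and to general $r$ by Harrabi \cite{Ha}. Our first theorem shows that for all $r$ and $m$, a sign condition at infinity can replace the stability at infinity. Throughout the paper, $r\geq2$.

\begin{thm}\label{main1}
Let $\theta>m-1>0$ satisfy \eqref{sub}. If $u$ is a weak solution of \eqref{eq} in $\R^N$ which is nonnegative outside a compact set, then $u\equiv0$.
\end{thm}

We derive it from a local estimate, which also gives the bound $C|x|^{-\alpha}$ at an isolated singularity or in an exterior domain.

\begin{thm}\label{main2}
Let $\theta>m-1>0$ satisfy \eqref{sub}. There exists $C=C(N,r,m,\theta)$ such that any nonnegative weak solution of \eqref{eq} in any open set $\Omega\ne\R^N$ belongs to $C^r(\Omega)$ and satisfies
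\begin{align}\label{univ}
|\nabla^ju(x)|\leq C\,{\rm dist}(x,\partial\Omega)^{-\alpha-j},\quad\forall\;x\in\Omega,\;0\leq j\leq r.
\end{align}
\end{thm}

The range \eqref{sub} is optimal for both results.

\begin{thm}\label{main3}
Let $\theta>m-1>0$ and $N\geq\alpha(\theta+1)$. Then \eqref{eq} has a bounded positive radial solution in $\R^N$.
\end{thm}

To explain the approach, let $k=\lfloor r/2\rfloor\geq1$ and write \eqref{eq} as
\begin{align}\label{sys}
(-\D)^ku=v,\quad\mathcal Av=w,\quad(-\D)^kw=|u|^{\theta-1}u,
\end{align}
where $\mathcal Av=|v|^{m-2}v$ if $r$ is even, and $\mathcal Av=-\D_mv=-{\rm div}(|\nabla v|^{m-2}\nabla v)$ if $r$ is odd. The system is invariant under
\begin{align}\label{scal}
(u,v,w)\mapsto\big(R^\alpha u(R\,\cdot),R^\beta v(R\,\cdot),R^\gamma w(R\,\cdot)\big),\quad\beta=\alpha+2k,\;\;\gamma=\alpha\theta-2k>0.
\end{align}
The main step concerns its bounded solutions.

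\begin{prop}\label{pb}
Let $\theta>m-1>0$ satisfy \eqref{sub}. If $u\geq0$ is a weak solution of \eqref{eq} in $\R^N$ and $u,v,w\in L^\infty(\R^N)$, then $u\equiv0$.
\end{prop}

Our strategy comes from \cite{OAI}. We cut the superlevel sets into parallel segments, compare the segments in pairs, and average over the direction to discard the long ones. This bounds a localized energy by a universal constant. The pair inequality \eqref{pair} below is that of \cite{OAI}, extended to Riesz kernels in \cite{MW,Le}. For even $r$, Proposition \ref{pb} could also be deduced from Lemma \ref{l1} and \cite{Le}, so in that case we only remove the assumptions on $D_ru$, $m$ and $\theta$.

\medskip
For odd $r$, the middle equation in \eqref{sys} is quasilinear and has no kernel. Moreover, the test function given by the segments is in general discontinuous, so it cannot be inserted in the weak formulation. Our new ingredient is Lemma \ref{l4}. It is a localized inequality for the $m$-Laplacian, of the same nature as Brock's inequality for the continuous Steiner symmetrization \cite{Br}, a tool recently applied to the fractional $m$-Laplacian in \cite{Fr}. We prove it without any symmetrization: we test the equation with running minima of $v$, and the energies of these minima telescope. No Pohozaev identity is needed for Proposition \ref{pb}.

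\medskip
We do not classify the solutions at the critical exponent. For $r=2$, see Guo-Hu-Peng-Yuan \cite{GHPY}.

\medskip
Proposition \ref{pb} is proved in section 2, Theorems \ref{main1} and \ref{main2} in section 3, and Theorem \ref{main3} in section 4. A regularity lemma is left to the appendix. The positive constants $c,C$ depend only on $N,r,m,\theta$, while $C_\delta$ may also depend on $\delta$.

\section{Classification of bounded solutions}

We shall use the following interior estimate. It results from the $L^p$ and Schauder theories for $(-\D)^k$, and from the $C^{1,\kappa}$ estimates for $\D_m$ \cite{DB,To}.
\begin{itemize}
\item[(R)] If $(u,v,w)$ solves \eqref{sys} and $|u|,|v|,|w|\leq L$ in $B_2$, then for some $\kappa>0$, the norms $\|u\|_{C^{r,\kappa}(B_1)}$ and $\|w\|_{C^{1,\kappa}(B_1)}$ are bounded in terms of $L,N,r,m,\theta$.
\end{itemize}
In this section, $(u,v,w)$ is a bounded solution of \eqref{sys} in $\R^N$ with $u\geq0$ and $u\not\equiv0$. We denote $g=u^\theta$. This class of solutions is invariant under translations and under \eqref{scal}. If $r$ is odd, $\nabla v$ is bounded and continuous by (R). The condition \eqref{sub} will be used only in the last step.

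\subsection{Sign and integral estimates}

\begin{lem}\label{l1}
We have $N>2k$, $v\geq0$ and
\begin{align}\label{rep}
u=K*v>0,\quad w=K*g>0,
\end{align}
where $K(x)=c_{N,k}|x|^{2k-N}$ is the fundamental solution of $(-\D)^k$.
\end{lem}
\noindent{\bf Proof.} Let $h,f$ be bounded continuous functions with $(-\D)^kh=f\geq0$ and $f\not\equiv0$. Taylor's formula for $t\mapsto e^{t\D}h$ gives
$$h=\sum_{j<k}\frac{T^j}{j!}(-\D)^je^{T\D}h+\int_0^T\frac{t^{k-1}}{(k-1)!}e^{t\D}f\,dt.$$
As $T\to\infty$, the sum remains bounded and its gradient is $O(T^{-1/2})$. So the integral converges, which forces $N>2k$, and $h-K*f$ is a constant. Moreover,
$$0\leq e^{T\D}(K*f)\leq\int_T^\infty\frac{t^{k-1}}{(k-1)!}e^{t\D}f\,dt\to0.$$
Therefore
\begin{align}\label{heat}
h=K*f+c_h,\quad\mbox{with }\;c_h=\lim_{t\to\infty}e^{t\D}h(0).
\end{align}
We apply this first to $h=w$, $f=g$. Note that $e^{t\D}v=(-\D)^ke^{t\D}u\to0$ as $t\to\infty$.

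If $r$ is even, $v=\mathcal A^{-1}w$ is a continuous function of $w$. As $w$ is bounded and $e^{t\D}|w-c_w|(0)\to0$, we get $e^{t\D}v(0)\to\mathcal A^{-1}c_w$. Hence $c_w=0$ and $v>0$.

If $r$ is odd, $w$ is the divergence of a bounded field, so $c_w=0$ and $v$ is $m$-superharmonic. By the weak Harnack inequality \cite{Tr}, the mean over $B_R$ of a small power of $v-\inf v$ tends to $0$ as $R\to\infty$. Since $v$ is bounded, $e^{t\D}v(0)\to\inf v$. Hence $\inf v=0$.

In both cases $v\geq0$ and $v\not\equiv0$, so \eqref{heat} gives $u=K*v+c_u$ with $c_u\geq0$. Finally $c_u=0$, because $K*u^\theta$ is finite. \qed

\medskip
In particular $N\geq3$, and $v,g\in C^1(\R^N)$.

\begin{lem}\label{l2}
For any $x\in\R^N$ and $\delta\in(0,\frac12)$,
\begin{align}\label{L1}
\int_{B_1(x)}(u+v+w+g)\,dy\leq C,\quad\int_{|x-y|>\delta}K(x-y)(v+g)(y)\,dy\leq C_\delta.
\end{align}
\end{lem}
\noindent{\bf Proof.} We can assume $x=0$. Set $\mathcal M(f)=\int(1+|y|)^{2k-N}f\,dy$. By \eqref{rep}, $u\geq c\mathcal M(v)$ and $w\geq c\mathcal M(g)$ in $B_2$. We also have $v\geq c(\inf_{B_2}w)^{1/(m-1)}$ in $B_1$. This is clear for even $r$, and for odd $r$ it follows by comparison with the $m$-torsion function of $B_2$. Thus the finite positive numbers $\mathcal M(v)$ and $\mathcal M(g)$ satisfy
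$$\mathcal M(g)\geq c\mathcal M(v)^\theta,\quad\mathcal M(v)\geq c\mathcal M(g)^{\frac1{m-1}}.$$
Since $\theta>m-1$, both are at most $C$. Together with \eqref{rep}, this gives \eqref{L1}. \qed

\medskip
We now fix the weight $\phi(x)=e^{-|x|}$, and set
$$E=\int\phi\,vw\,dx<\infty.$$
Note that $|\nabla\phi|=\phi$ a.e., and $\int\phi(u+v+w+g)\,dx\leq C$ by \eqref{L1}. The symbol $\Od$ stands for any quantity whose absolute value is at most $C\delta E+C_\delta$. We claim that
\begin{align}\label{equi}
\int\phi\,u^{\theta+1}dx=E+\Od,\quad\mbox{and for odd $r$,}\quad\int\phi|\nabla v|^mdx=E+\Od.
\end{align}
Indeed, \eqref{rep} gives
$$\int\phi\,u^{\theta+1}dx-E=\iint\big[\phi(y)-\phi(x)\big]v(x)K(x-y)g(y)\,dxdy.$$
The region $|x-y|\leq\delta$ contributes at most $C\delta E$, and its complement at most $C_\delta$ by \eqref{L1}.

For odd $r$, the product of $\phi$ with a bounded Lipschitz function is an admissible test function for $-\D_mv=w$, since $\nabla v$ and $w$ are bounded. Using $\phi v$, we get
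$$\Big|E-\int\phi|\nabla v|^mdx\Big|\leq\int\phi\,v|\nabla v|^{m-1}dx\leq\delta\int\phi|\nabla v|^mdx+C_\delta.$$
Here we applied Young's inequality, the interpolation $\|v\|_m^m\leq\epsilon\|\nabla v\|_m^m+C_\epsilon\|v\|_1^m$ on unit cubes, and \eqref{L1}. This proves \eqref{equi}.

\subsection{Expansion of the level sets}

Let $\omega\in\mathbb S^{N-1}$, and denote by $\langle\cdot\rangle$ the average with respect to $\omega$. For $f=v$ or $f=g$, define
$$\ell_f(x)=\sup\big\{h\geq0:\;f(x+s\omega)>f(x)\mbox{ for all }0<s<h\big\}\in[0,\infty],$$
and
$$\zeta_f=\big(1-e^{-\ell_f}\big)(\partial_\omega f)_+.$$
For $z\in\omega^\perp$ and $t>0$, we call {\sl segments of $f$} the connected components $I$ of $\{f>t\}\cap(z+\R\omega)$. On each line, almost every $t$ is a regular value of $f$. So the one-dimensional area formula gives, for $F\geq0$,
\begin{align}\label{area}
\int F\zeta_f\,dx=\int_{\omega^\perp}\int_0^\infty\sum_I\big(1-e^{-|I|}\big)F(a_I)\,dtdz.
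\end{align}
The sum runs over the segments which have a first endpoint $a_I$ in the direction $\omega$. Changing $\omega$ into $-\omega$ selects the last endpoints.

As $(1-e^{-|I|})\phi(a_I)\leq\int_I\phi$ and $f(a_I)=t$, we see that $\int\phi f^q\zeta_f\,dx\leq\frac1{q+1}\int\phi f^{q+1}dx$ for any $q>0$. By \eqref{equi}, it follows that
\begin{align}\label{up}
\int\phi\,u\zeta_g\,dx\leq\frac\theta{\theta+1}E+\Od,\quad\mbox{and for even $r$,}\quad\int\phi\,w\zeta_v\,dx\leq\frac Em.
\end{align}

Next we observe that long segments are rare at high levels. Given $x$ and $t$, consider the directions $\omega$ for which $f(x+s\omega)>t$ for all $0<s<\delta/2$. By polar coordinates and \eqref{L1}, their normalized measure is at most $Ct^{-1}\delta^{-N}$. Hence there is $T_\delta$, independent of $x$ and of the solution, such that
\begin{align}\label{rare}
\mbox{this measure is at most $\delta$ whenever $t\geq T_\delta$.}
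\end{align}

\begin{lem}\label{l3}
There holds
$$\Big\langle\int\phi\,(w\zeta_v+u\zeta_g)\,dx\Big\rangle\geq\Big(1+\frac{2k}N\Big)E+\Od.$$
\end{lem}
\noindent{\bf Proof.} Let $I,J$ be bounded segments on two distinct lines of direction $\omega$, and set
$$\Theta_\omega(x,y)=2-(N-2k)\frac{[(x-y)\cdot\omega]^2}{|x-y|^2}.$$
Then $|\Theta_\omega|\leq N$ and $\langle\Theta_\omega\rangle=1+\frac{2k}N$. We first recall the inequality
\begin{align}\label{pair}
\frac{|I|}2\sum_{a\in\partial I}\int_JK(a-y)+\frac{|J|}2\sum_{b\in\partial J}\int_IK(x-b)\geq\int_I\int_J\Theta_\omega(x,y)K(x-y),
\end{align}
where the integrals are taken with respect to length. To see it, let $z\in\omega^\perp\setminus\{0\}$ be the difference of the two lines, $K_z(s)=K(z+s\omega)$ and
$$Q(\lambda,\mu,d)=\int_{-\lambda}^\lambda\int_{-\mu}^\mu K_z(d+s-s')\,ds'ds.$$
Take $2\lambda=|I|$, $2\mu=|J|$, and let $d$ be the $\omega$-component of the difference of the midpoints. As a function of $d$, $Q$ is a convolution of even functions which are nonincreasing on $\R_+$. Hence $d\,\partial_dQ\leq0$. The left side of \eqref{pair} is $\lambda\partial_\lambda Q+\mu\partial_\mu Q$, while the right side is the derivative of $Q(\rho\lambda,\rho\mu,\rho d)$ at $\rho=1$. This proves \eqref{pair}.

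\medskip
Now consider the measure
$$d\pi=K(x-y)\,dxdydtdt'\quad\mbox{on }\;\{0<t<v(x),\;0<t'<g(y)\}.$$
By \eqref{rep}, $\int\phi(x)\,d\pi=E$. For fixed $\omega$, a point $(x,y,t,t')$ determines the segment $I\ni x$ of $v$ at level $t$, and the segment $J\ni y$ of $g$ at level $t'$. They lie on distinct lines for $\pi$-almost every point. We call the pair {\sl good} if $|I|$, $|J|$ and ${\rm dist}(I,J)$ are all at most $\delta$. For a good pair, the number $\phi_{IJ}=\inf_{I\cup J}\phi$ satisfies $0\leq\phi(x)-\phi_{IJ}\leq3\delta\phi(x)$. Moreover $|I|\leq e^\delta(1-e^{-|I|})$, and the same holds for $J$.

Multiply \eqref{pair} by $\phi_{IJ}$, sum over the good pairs, integrate over the two lines and the two levels, and average in $\omega$. In the first term on the left we may extend the sum to all $J$, which produces $K*g(a)=w(a)$. In the second one we extend it to all $I$, which produces $K*v(b)=u(b)$. Using \eqref{area} for $\pm\omega$, we obtain
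\begin{align*}
e^\delta\Big\langle\int\phi\,(w\zeta_v+u\zeta_g)\,dx\Big\rangle&\geq\Big\langle\int_{\rm good}\phi_{IJ}\Theta_\omega\,d\pi\Big\rangle\\
&\geq\Big(1+\frac{2k}N-3N\delta\Big)E-N\Big\langle\int_{\rm not\;good}\phi(x)\,d\pi\Big\rangle.
\end{align*}

It remains to estimate the last term. If the pair is not good, then $|x-y|>\delta$, or $|I|>\delta$, or $|x-y|\leq\delta<|J|$. The first case contributes at most $C_\delta$ by \eqref{L1}. By \eqref{rare}, the second case contributes at most
$$\int\phi\,w\,(T_\delta+2\delta v)\,dx=\Od.$$
In the third case $\phi(x)\leq e^\delta\phi(y)$, so by \eqref{rare} and \eqref{equi} it contributes at most
$$e^\delta\int\phi\,u\,(T_\delta+2\delta g)\,dy=\Od.$$
The lemma follows. \qed

\medskip
For odd $r$, the second estimate in \eqref{up} is replaced by the next inequality. We postpone its proof to the end of the section.

\begin{lem}\label{l4}
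Let $v\in C^1(\R^N)$ be a weak solution of $-\D_mv=w$, with $v$, $\nabla v$ and $w$ bounded. Then for every $\omega\in\mathbb S^{N-1}$,
\begin{align}\label{key}
\begin{split}
&\int\phi\,w\zeta_v\,dx+2\int_{\{\partial_\omega v>0\}}\phi\,e^{-\ell_v}|\nabla v|^{m-2}(\partial_\omega v)^2dx\\
\leq&\;\frac1m\int\phi|\nabla v|^mdx+\int\phi\,\zeta_v|\nabla v|^{m-1}dx.
\end{split}
\end{align}
\end{lem}

\noindent{\bf Proof of Proposition \ref{pb}.} Suppose that $u\not\equiv0$, and let first $r$ be odd. We have $\langle2(\partial_\omega v)_+^2\rangle=|\nabla v|^2/N$ and $\zeta_v\leq(1-e^{-\ell_v})|\nabla v|$. So \eqref{key} yields
\begin{align}\label{av}
\Big\langle\int\phi\,w\zeta_v\,dx\Big\rangle\leq\Big(\frac1m-\frac1N\Big)\int\phi|\nabla v|^mdx+3\int\phi\big\langle1-e^{-\ell_v}\big\rangle|\nabla v|^mdx.
\end{align}
By \eqref{rare}, $\langle1-e^{-\ell_v}\rangle\leq2\delta$ on $\{v\geq T_\delta\}$. On the other hand, testing $-\D_mv=w\geq0$ with $\phi(T_\delta-v)_+$ gives
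$$\int_{\{v<T_\delta\}}\phi|\nabla v|^mdx\leq T_\delta\int_{\{v<T_\delta\}}\phi|\nabla v|^{m-1}dx.$$
By H\"older's inequality, the left side is at most $CT_\delta^m$. Thanks to \eqref{equi}, the last term in \eqref{av} is then $\Od$. Recalling \eqref{up} for even $r$, we get for both parities
$$\Big\langle\int\phi\,w\zeta_v\,dx\Big\rangle\leq\Big(\frac1m-\frac{r-2k}N\Big)E+\Od.$$
Combining this with Lemma \ref{l3} and the first estimate in \eqref{up}, we arrive at
$$\Big(\frac rN+\frac1{\theta+1}-\frac1m\Big)E\leq C\delta E+C_\delta.$$
The coefficient on the left is positive by \eqref{sub}. Fixing $\delta$ small, we obtain $E\leq C$, hence $\int_{B_1}u^{\theta+1}dx\leq C$ by \eqref{equi}. The constant does not depend on the solution, so the scaling \eqref{scal} gives
$$\int_{B_R}u^{\theta+1}dx\leq CR^{N-\alpha(\theta+1)},\quad\forall\;R>0.$$
Letting $R\to\infty$, we find $u\equiv0$, a contradiction. \qed

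\medskip\noindent
{\bf Proof of Lemma \ref{l4}.} Write $\ell=\ell_v$, $\Phi(\xi)=|\xi|^m/m$, $A(\xi)=|\xi|^{m-2}\xi$ and
$$\mathcal B(\eta,\xi)=\Phi(\eta)-\Phi(\xi)-A(\xi)\cdot(\eta-\xi)\geq0.$$
The reflection $\bar\eta=\eta-2(\eta\cdot\omega)\omega$ satisfies $\Phi(\bar\eta)=\Phi(\eta)$. So the inequality $\mathcal B(\bar\eta,\xi)\geq0$ reads
\begin{align}\label{breg}
\mathcal B(\eta,\xi)\geq-2\,(A(\xi)\cdot\omega)(\eta\cdot\omega).
\end{align}

Fix $\tau>0$. For $h\geq0$, let $S_h$ be the finite set consisting of $h$ and of the multiples of $\tau$ in $[0,h]$. Define the bounded Lipschitz functions
$$V_h(x)=\min_{s\in S_h}v(x+s\omega),\quad W_h(x)=V_h(x+\tau\omega),$$
and the bounded function $F(h)=\int\phi\,\Phi(\nabla V_h)\,dx$. Since $S_{h+\tau}=\{0\}\cup(\tau+S_h)$, we have $\min(v,W_h)=V_{h+\tau}$. Consequently,
\begin{align*}
\int_{\{W_h>v\}}\phi\big[\Phi(\nabla W_h)-\Phi(\nabla v)\big]dx&=\int\phi\big[\Phi(\nabla W_h)-\Phi(\nabla V_{h+\tau})\big]dx\\
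&\leq e^\tau F(h)-F(h+\tau).
\end{align*}
Testing the equation with $\phi(W_h-v)_+$, we get therefore
\begin{align*}
&\int\phi\,w(W_h-v)_+dx+\int_{\{W_h>v\}}\phi\,\mathcal B(\nabla W_h,\nabla v)\,dx\\
\leq&\;e^\tau F(h)-F(h+\tau)+\int\phi\,(W_h-v)_+|\nabla v|^{m-1}dx.
\end{align*}
Multiply by $\tau^{-1}e^{-h-\tau}$ and integrate over $h\in(0,\infty)$. The terms in $F$ telescope, and
\begin{align}\label{tel}
\int\phi\,wZ_\tau\,dx+\int\phi\,G_\tau\,dx\leq\frac1\tau\int_0^\tau e^{-h}F(h)\,dh+\int\phi\,Z_\tau|\nabla v|^{m-1}dx,
\end{align}
where
$$Z_\tau=\frac1\tau\int_0^\infty e^{-h-\tau}(W_h-v)_+dh,\quad G_\tau=\frac1\tau\int_0^\infty e^{-h-\tau}1_{\{W_h>v\}}\mathcal B(\nabla W_h,\nabla v)\,dh.$$
We now let $\tau\to0$ in each term.

\smallskip
$(i)$ For $h\leq\tau$, $\nabla V_h(x)$ equals $\nabla v(x)$ or $\nabla v(x+h\omega)$ for a.e.~$x$. So the first term on the right of \eqref{tel} tends to $\frac1m\int\phi|\nabla v|^mdx$.

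\smallskip
$(ii)$ Fix $x$ and put $\psi(s)=v(x+s\omega)-v(x)$. Then $(W_h-v)_+(x)\leq\psi(\tau)_+$. Hence $0\leq Z_\tau\leq\|\nabla v\|_\infty$, and $Z_\tau(x)\to0$ if $\psi'(0)\leq0$.

Assume $\psi'(0)>0$. If $h<\ell(x)$, then $W_h(x)-v(x)=\psi(\tau)$ for small $\tau$. If $h>\ell(x)$, then for small $\tau$ the set $\tau+S_h$ meets $[\ell,\ell+\tau]$. As $\psi(\ell)=0$ and $\psi'(\ell)\leq0$, we get $(W_h-v)_+(x)=o(\tau)$. Thus $Z_\tau\to\zeta_v$ everywhere, and dominated convergence applies to the two terms containing $Z_\tau$.

\smallskip
$(iii)$ Assume $\psi'(0)>0$ and $\ell(x)<\infty$. On each line, the critical values of $v$ form a null set, whose preimage in $\{\partial_\omega v>0\}$ is also null. So $\psi'(\ell)<0$ for almost every such $x$. For small $\tau$, there is then $s_\tau\in(\tau,\ell)$ such that $\psi\geq\psi(\tau)$ on $[\tau,s_\tau]$, and $\psi$ decreases strictly from $\psi(\tau)$ to $0$ on $[s_\tau,\ell]$.

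When $s=h+\tau\in(s_\tau,\ell)$, the minimum defining $W_h(x)$ is attained only at the point $x+s\omega$. Hence $W_h(x)>v(x)$ and $\nabla W_h(x)=\nabla v(x+s\omega)$. By \eqref{breg},
$$G_\tau(x)\geq\frac{2e^{-\ell}}\tau\big(A(\nabla v(x))\cdot\omega\big)\int_{s_\tau}^\ell-\psi'(s)\,ds=2e^{-\ell}\big(A(\nabla v(x))\cdot\omega\big)\frac{\psi(\tau)}\tau.$$
It follows that $\liminf G_\tau\geq2e^{-\ell}|\nabla v|^{m-2}(\partial_\omega v)^2$ a.e.~in $\{\partial_\omega v>0\}$, the case $\ell=\infty$ being trivial. Since $G_\tau\geq0$, Fatou's lemma gives \eqref{key}. \qed

\section{Proof of Theorems \ref{main1} and \ref{main2}}

We need the local boundedness of weak solutions, which is checked in the appendix.

\begin{lem}\label{l5}
Assume \eqref{sub}, and let $u$ be a weak solution of \eqref{eq} in $\Omega$, of arbitrary sign. Then $u$, $v=(-\D)^ku$ and $w=\mathcal Av$ belong to $L^\infty_{loc}(\Omega)$.
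\end{lem}
By (R), we then have $u\in C^r(\Omega)$ and $w\in C^1(\Omega)$.

\medskip\noindent
{\bf Proof of Theorem \ref{main2}.} We use the method of Pol\'a\v cik-Quittner-Souplet \cite{PQS}. Denote $M=u^{1/\alpha}+|v|^{1/\beta}+|w|^{1/\gamma}$. We claim that
\begin{align}\label{M}
M(x)\,{\rm dist}(x,\partial\Omega)\leq C.
\end{align}
If not, there are open sets $\Omega_n$ and nonnegative solutions $u_n$ for which the left side exceeds $2n$ at some point. The doubling lemma \cite[Lemma 5.1]{PQS} provides points $x_n$ such that, with $\lambda_n=1/M_n(x_n)$,
$$B_{n\lambda_n}(x_n)\subset\Omega_n,\quad M_n\leq2M_n(x_n)\;\mbox{ in }B_{n\lambda_n}(x_n).$$
Translate $x_n$ to the origin and apply \eqref{scal} with $R=\lambda_n$. We obtain solutions of \eqref{sys} in $B_n$ with $M\leq2$ and $M(0)=1$. By (R), a subsequence converges to a bounded solution in $\R^N$ with $u\geq0$ and $M(0)=1$. Proposition \ref{pb} gives $u\equiv0$, hence $v\equiv w\equiv0$, which is absurd. So \eqref{M} holds.

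Now let $x\in\Omega$ and $d={\rm dist}(x,\partial\Omega)$. Rescaling $B_{d/2}(x)$ to $B_2$, then using \eqref{M} and (R), we get \eqref{univ}. \qed

\medskip\noindent
{\bf Proof of Theorem \ref{main1}.} By Lemma \ref{l5}, and by Theorem \ref{main2} in the exterior of a ball, the functions $(1+|x|)^{\alpha+j}|\nabla^ju|$ are bounded in $\R^N$ for $0\leq j\leq r$. Since $m(\alpha+r)=\alpha(\theta+1)>N$, we have $D_ru\in L^m(\R^N)$ and $u\in L^{\theta+1}(\R^N)$.

Let $u_\lambda(x)=u(\lambda x)$, and let $\chi\in C_c^\infty(B_2)$ be equal to $1$ in $B_1$. Take $\varphi=\chi(x/R)u_\lambda$ in \eqref{weak}. The terms containing derivatives of $\chi$ are $O(R^{N-\alpha(\theta+1)})$, so \eqref{weak} holds with $\varphi=u_\lambda$. For $\lambda=1$, this gives
$$\int|D_ru|^mdx=\int|u|^{\theta+1}dx=:H.$$
For any $\lambda>0$, the convexity of $|\cdot|^m$ gives
$$\int|u|^{\theta-1}u\,(u_\lambda-u)\,dx\leq\frac1m\int\big(|D_ru_\lambda|^m-|D_ru|^m\big)dx=\frac{\lambda^{rm-N}-1}mH.$$
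Both sides are differentiable in $\lambda$ and vanish at $\lambda=1$, so their derivatives agree there:
$$-\frac N{\theta+1}H=\frac{rm-N}mH.$$
By \eqref{sub}, $H=0$. \qed

\section{Proof of Theorem \ref{main3}}

The existence follows from the nonexistence in balls, as it does for the polyharmonic Lane-Emden system (see \cite{Vi}). Put $y_i=(-\D)^iu$ and $z_i=(-\D)^iw$ for $0\leq i\leq k$, so that $y_k=v$ and $z_0=w$. By \eqref{sys}, each member of the chain
\begin{align}\label{chain}
z_{k-1},\;\ldots,\;z_0,\;y_k,\;\ldots,\;y_0
\end{align}
is obtained from the preceding one, starting from $z_k$, by inverting $-\D$ or $\mathcal A$. The Navier conditions in $B_R$ mean that all these functions vanish on $\partial B_R$.

\begin{lem}\label{l6}
If \eqref{eq} has a nontrivial bounded radial solution $u\geq0$ in $B_R$ with the Navier conditions, then \eqref{sub} holds.
\end{lem}
\noindent{\bf Proof.} The functions \eqref{chain} are positive in $B_R$, with negative derivatives for $0<\rho=|x|\leq R$. Set $\sigma=r-2k\in\{0,1\}$ and
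$$P=\sum_{i=0}^{k-1}y_i'z_{k-1-i}',\quad\mathcal H=P+\sum_{i=1}^ky_iz_{k-i}+\frac{u^{\theta+1}}{\theta+1}+\Big(\sigma-\frac1m\Big)|D_ru|^m.$$
The radial equations give $\rho\mathcal H'=-(N-1)(2P+\sigma|D_ru|^m)$. Integrating by parts, the functions $y_i'z'_{k-1-i}$, $y_iz_{k-i}$ and $|D_ru|^m$ all have the same integral over $B_R$ as $u^{\theta+1}$. So integrating $(\rho^N\mathcal H)'$, we obtain
$$0<R^N\mathcal H(R)=\Big(r+\frac N{\theta+1}-\frac Nm\Big)\int_0^Ru^{\theta+1}\rho^{N-1}d\rho.$$
This is \eqref{sub}. \qed

\medskip\noindent
{\bf Proof of Theorem \ref{main3} completed.} For a radial function $0\leq f\in C(\overline B_1)$, let $\mathcal Tf=y_0$ be obtained by solving the chain \eqref{chain} in $B_1$, with $z_k=f$ and the Navier conditions. The map $\mathcal T$ is continuous, compact, order preserving and homogeneous of degree $\frac1{m-1}$. Its values are radially nonincreasing.

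For $\epsilon\in(0,1)$, Schauder's theorem gives a fixed point of
$$u\mapsto\frac{\mathcal T[(u+\epsilon)^\theta]}{\|\mathcal T[(u+\epsilon)^\theta]\|_\infty}$$
among the radial continuous functions with $0\leq u\leq1$. It satisfies $u=\mathcal T[\lambda(u+\epsilon)^\theta]$ with $\lambda\geq c$, and $u(0)=1$. After a dilation, we have a Navier solution of
$$\D_m^ru_\epsilon=(u_\epsilon+\epsilon)^\theta\;\mbox{ in }B_{R_\epsilon},\quad0\leq u_\epsilon\leq u_\epsilon(0)=1,$$
where $R_\epsilon=\lambda^{1/(rm)}\geq c_0$ and $c_0>0$ does not depend on $\epsilon$.

The members of \eqref{chain} are bounded uniformly in $\epsilon$. We see this by induction along the chain, starting from $z_k\leq2^\theta$. If one member is uniformly bounded, the next one has bounded oscillation in $B_{c_0}$, and it is maximal at $0$. If this maximum tended to infinity, then by comparison every later member would tend to infinity uniformly in $B_{c_0/2}$. This contradicts $u_\epsilon(0)=1$.

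Hence, along a sequence $\epsilon\to0$, $R_\epsilon$ tends to some $R\in(0,\infty]$, and the chain converges to a bounded radial solution of \eqref{sys} in $B_R$, with $u\geq0$ and $u(0)=1$. If $R$ were finite, the Navier conditions would hold, which Lemma \ref{l6} excludes. So $R=\infty$, and $u>0$ by Lemma \ref{l1}. \qed

\section{Appendix}

We prove Lemma \ref{l5} by a bootstrap argument. By \eqref{weak}, the distribution $w=\mathcal Av$ solves $(-\D)^kw=|u|^{\theta-1}u$. Assume that $u\in L^s_{loc}$ for some $s\geq\theta+1$, and define
$$\frac1{s_1}=\frac\theta s-\frac{2k}N,\quad\frac{m-1}{s_2}=\frac1{s_1}-\frac{(r-2k)m}N,\quad\frac1{s_3}=\frac1{s_2}-\frac{2k}N.$$
As long as the right-hand sides are positive, we get successively $w\in L^{s_1}_{loc}$, $v\in L^{s_2}_{loc}$ and $u\in L^{s_3}_{loc}$. The first and third steps use the local $L^p$ estimates for $(-\D)^k$ and the Sobolev embedding (if $s_2<m$, use $v\in L^m_{loc}$ instead). The second step is trivial for even $r$.

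For odd $r$, the positivity of $s_2$ implies $m<N$. By \eqref{sub}, $\frac1{s_1}<1-\frac1m+\frac1N$, so $|w|\in W^{-1,m/(m-1)}(B)$ for any ball $B\Subset\Omega$. By comparison, $|v|\leq V$ in $B$, where $-\D_mV=|w|$ in $B$ and $V=|v|$ on $\partial B$. According to Kilpel\"ainen-Mal\'y \cite{KM}, $V$ is locally bounded by a constant plus a multiple of the Wolff potential $W_{1,m}(|w|1_B)$. This potential belongs to $L^{s_2}$ by Hedberg's argument \cite{He}, and the second step follows.

If one of the right-hand sides is nonpositive, the same steps show that $u\in L^q_{loc}$ for all $q<\infty$. Otherwise,
$$\frac\alpha N-\frac1{s_3}=\frac\theta{m-1}\Big(\frac\alpha N-\frac1s\Big).$$
Since $\frac\alpha N>\frac1{\theta+1}$ and $\theta>m-1$, the first alternative occurs after finitely many iterations. Then $w$, $v$ and $u$ are successively locally bounded. \qed

\end{document}
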